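\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{classification}{Classification theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pj}{\mathbb P}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\Or}{\mathcal O}
\newcommand{\ph}{\varphi}
\setlist[enumerate]{itemsep=2pt,topsep=4pt}

\title{A short proof of the classification of real-analytic actions\\
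of lattices in $\SL(n,\R)$ on compact $n$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Rodriguez Hertz and Wang that
classifies real-analytic actions of lattices in $\SL(n,\R)$, $n\ge3$, on
compact $n$-manifolds. One local argument covers all dimensions and all
transverse exponents. Convergence of formal coordinates comes from
averaging a logarithmic radius against a symmetric measure. Tori are
produced by unipotent drift, and a non-concentration estimate shows that
the resulting pieces cover the manifold.
\end{abstract}

\section*{Introduction}

Fix $n\ge3$, and put $G=\SL(n,\R)$ and $V=\R^n$. Rodriguez Hertz and Wang
\cite{RW} determined all real-analytic actions of lattices of $G$ on
compact $n$-manifolds. This settled the analytic case of a conjecture of
Fisher and Melnick \cite[Conjecture~3.6]{FM}. We give a second proof of
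their theorem, which uses no statement from \cite{RW}.

Let $\sigma$ stand for $g\mapsto g$ or $g\mapsto g^{-T}$; we call it the
\emph{type}. An analytic vector field $B(t)\partial_t$ with flow $\Phi^B$
defines a local action of $G$ on $S^{n-1}\times\R$ by
\[
 \Theta(g)(\theta,t)=
 \Bigl(\frac{g\theta}{|g\theta|},\ \Phi^B_{\log|g\theta|}(t)\Bigr).
\]
Where $B\ne0$, the \emph{developing coordinate}
$v=\exp(\int dt/B)\,\theta$ turns $\Theta$ into the linear action on
$V\setminus0$. Following \cite{FM}, a \emph{$G$-tube} is
$S^{n-1}\times[-1,1]$ with the action $\Theta\circ\sigma$, where
$B(\pm1)=0$. A \emph{$G$-disk} is a closed disk on which the action is
linear near the center and has this form elsewhere.

\begin{classification}[\cite{RW}]
Let a lattice $\Gamma<G$ act by real-analytic diffeomorphisms on a compact
connected $n$-manifold $M$ without boundary. After passing to a subgroup of
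finite index, one of the following holds.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The action has finite image.
\item The action, or its lift to an equivariant finite cover, extends to an
analytic action of a connected Lie group locally isomorphic to $G$.
\item The lattice is commensurable with a conjugate of $\SL(n,\Z)$, and $M$
is a disjoint union of finitely many invariant open regions, hypersurfaces
and fixed points, as follows.
\begin{enumerate}[label=\textup{(\alph*)}]
\item At least one region is \emph{toral}. This means that it is the
complement of a finite invariant set, containing the singular points, in a
torus $V/\Lambda$ or in its quotient by a map $v\mapsto v_0-v$. The action
on the torus is affine with linear part $\sigma$.
\item Every other region is $V\setminus0$ or $(V\setminus0)/\{\pm1\}$, with
the action $\sigma$. Together with its ends it forms a $G$-tube, the
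antipodal quotient of a $G$-tube, or a $G$-disk.
\item Each hypersurface is a sphere or a projective space. Near it the
action is $\Theta\circ\sigma$ with $B(0)=0$ and $B\not\equiv0$, on a
neighborhood of $S^{n-1}\times\{0\}$ or on its quotient by an involution
$(\theta,t)\mapsto(-\theta,\tau(t))$ that preserves $B\partial_t$.
\end{enumerate}
Each side of a hypersurface is attached to exactly one end of a region.
Each end is attached to exactly one side, or to the center of a $G$-disk.
Across an attachment the types agree, and the developing coordinates differ
by a scalar.
\end{enumerate}
\end{classification}

\subsection*{Historical background}

The surgery examples are due to Katok and Lewis \cite{KL} and to Fisher and
Melnick \cite{FM}. The method of parabolic-invariant measures on the
suspension was developed by Brown, Rodriguez Hertz and Wang
\cite{BRW1,BRW2}, and it underlies the finiteness theorem of Brown, Fisher
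and Hurtado \cite{BFH}. Brown and Lee \cite{BL} obtained measurable toral
models from positive entropy. Katok and Rodriguez Hertz \cite{KRH} obtained
analytic toral models off a finite set for actions on $\mathbb T^n$.

\subsection*{Relation to earlier work}

We keep the plan of \cite{RW}, which is to attach analytic coordinate germs
to parabolic-invariant measures and then to glue. Several devices also come
from there:
\begin{itemize}
\item Proposition~\ref{prop:fixed}, with its normalization by medians, for
which we give a shorter proof;
\item the detection of divergence through the variation of a radius under
linear substitutions, with the transverse variable treated as a
coefficient;
\item the use of relative property $(T)$, the return argument for compact
type, and the bracket computation for $n=3$;
\item the continuation and comparison of radial charts.
\end{itemize}
Proposition~\ref{prop:root} is a case of the root graph theorem of
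\cite{BRW2}. We prove it directly, in the manner of \cite{KS,KK}. Moving the
center of a chart along the fixed space of an ergodic element appears in
\cite{RW2} for invariant volumes. The drift argument is Ratner's \cite{Ra},
and the non-concentration estimate adapts the linearization method of Dani
and Margulis \cite{DM}.

The proof is shorter than that of \cite{RW} for four reasons.
\begin{enumerate}
\item Only the standard representation, plus at most one trivial summand,
has to be linearized. For it, a symmetric average replaces the Newton
iteration, the spherical estimates and the space of convex profiles. The
superrigidity theorem of \cite[Part~I]{RW} for arbitrary representations is
not needed, and we do not reprove it.
\item We linearize the Levi factor in all $n$ variables before constructing
any hypersurface. This removes the separate treatments of $n=3$ and of the
three signs of the transverse exponent, and all theorems on separate
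analyticity.
\item Drift shows that a nonatomic invariant measure is invariant under
translations, which gives the torus. Affine descent and the classification
of similarity manifolds are not needed.
\item One estimate shows that the regions are dense. The ends of the
regions then need no individual analysis.
\end{enumerate}

\subsection*{Organization of the proof}

Part~I proves the convergence theorem. Part~II describes the
parabolic-invariant measures on the suspension; the results it imports are
stated in Section~\ref{sec:susp}. Part~III assembles the pieces.

Throughout, $\Gamma_0$ denotes a finite-index subgroup of $\Gamma$, which may
shrink finitely many times. An identity between measurable families holds
almost everywhere for each fixed group element. We use the following
standard facts \cite{BHV,Mar,Mos,Zim}.
\begin{itemize}
\item Consider a probability-preserving action. A function invariant under
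$a$ is invariant under every element that $a$ contracts (Mautner). For
$\SL(m,\R)$, a function invariant under an unbounded subgroup is invariant
under the whole group (Moore).
\item The group $G$ and its lattices have property $(T)$. For $m\ge2$ the
pair $(\SL(m,\R)\ltimes\R^m,\R^m)$ has relative property $(T)$. In
particular $\Gamma_0$ is finitely generated with finite abelianization.
\item The group $\Gamma_0$ is Zariski dense, contains $\R$-regular elements,
and acts minimally on $S^{n-1}$ and on every flag manifold of $G$. Its
homomorphisms to compact Lie groups of dimension less than $n^2-1$ have
finite image.
\end{itemize}

\subsection*{Statement on use of AI}

This paper was written by an AI system. It has not been refereed or
formally verified.

\section*{Part I. Convergence of formal linearizations}

\section{Introduction}

Let a group preserve a standard probability space $(Y,\eta)$. A family of
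formal or analytic germs is \emph{measurable} if its Taylor coefficients
are. A countable group has \emph{spectral gap} on $Y$ if, for some finite
symmetric set $S$ and some $C$, every set with $\eta(Y')\le1/2$ satisfies
$\eta(Y')\le C\sum_{s\in S}\eta(sY'\triangle Y')$. Integrating over level
sets gives, for bounded $f$ with median zero,
\begin{equation}\label{eq:gap}
 \int|f|\,d\eta\le C\sum_{s\in S}\int|f\circ s-f|\,d\eta .
\end{equation}

\begin{theorem}[Convergence]\label{thm:conv}
Let $m\ge2$ and $k\in\{0,1\}$. Let $L=\SL(m,\R)$ preserve $(Y,\eta)$, and
put $\rho(l)(w,z)=(lw,z)$ on $\R^m\oplus\R^k$. If $k=1$, assume that
$\SL(m,\Z)$ has spectral gap. Let $c(l,y)$ be a measurable cocycle of
analytic germs at $0$, and let $\ph_y$ be measurable formal diffeomorphisms
with
\[
 c(l,y)\,\ph_y=\ph_{ly}\,\rho(l).
\]
Then there is a formal diffeomorphism $C$, tangent to the identity and
commuting with $\rho(L)$, such that $\ph_yC$ converges for almost every
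$y$. For $k=0$ one has $C=\id$.
\end{theorem}

\section{Recurrence and relative property \texorpdfstring{$(T)$}{(T)}}

\begin{lemma}[Unipotent recurrence]\label{lem:rec}
Let $J$ act linearly on a finite-dimensional space $W$, and suppose that it
is generated by finitely many unipotent elements or unipotent one-parameter
groups. If $J$ preserves a finite measure on $Y$, then an equivariant
measurable map from $Y$ to $\Pj(W)$, $W$ or $W/\{\pm1\}$ takes almost all
its values at $J$-fixed points.
\end{lemma}
\begin{proof}
Under a unipotent map, a line that is not fixed converges to a fixed line,
and a vector that is not fixed tends to infinity. Neither is recurrent.
\end{proof}

Applied to Taylor coefficients, the lemma shows that germs with
$f_{ly}=\rho(l)f_y\rho(l)^{-1}$ for $l\in J$ commute with $\rho(J)$, and are
therefore $J$-invariant. For $k=1$, the germs that commute with $\rho(L)$
have the form $(k(z)w,b(z))$.

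\begin{lemma}[Additive cocycles]\label{lem:add}
Let $(J,U)$ be $(G,G)$ or $(\SL(m,\R)\ltimes\R^m,\R^m)$. If $J$ preserves
$(Y,\eta)$ and $U$ is ergodic, then every measurable cocycle
$f:J\times Y\to\R$ is a coboundary.
\end{lemma}
\begin{proof}
Let $J$ act on $Y\times\R$ by the skew product. The normalized indicators
of $Y\times[-R,R]$ are almost invariant, so there is a $U$-invariant unit
vector $F\in L^2(Y\times\R)$. By ergodicity, $|F(y,\cdot)|^2$ is a
probability density for almost every $y$. Its least median is a transfer
function for the restriction of $f$ to $U$. Subtract the corresponding
coboundary. Since $U$ is normal, what remains is $U$-invariant. It is thus
a homomorphism $J\to\R$, and vanishes.
\end{proof}

\begin{lemma}[Spectral gap]\label{lem:gap}
If $\SL(m,\R)\ltimes\R^m$ preserves $(Y,\eta)$ and $\R^m$ is ergodic, then
$\SL(m,\Z)$ has spectral gap.
\end{lemma}
\begin{proof}
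A unit vector of mean zero has a spectral measure on the dual of $\R^m$
with no atom at $0$. Push it to projective space. Almost invariant vectors
would give, in the limit, an $\SL(m,\Z)$-invariant probability there. This
contradicts Lemma~\ref{lem:rec}.
\end{proof}

\section{Equivariant germs with a fixed source}

\begin{proposition}[Fixed source]\label{prop:fixed}
Let a countable group $J$ act on $(Y,\eta)$ with spectral gap. Let $c(g,y)$
be a measurable cocycle of analytic germs of $(\R^d,0)$ whose derivative is
a representation $\rho(g)$. Let $E\subset\R^d$ be fixed pointwise by
$\rho(J)$. Assume that $E$ is the common fixed space of finitely many
$\rho(a)$ that are diagonalizable with positive eigenvalues. Let
$I_y:(E,0)\to(\R^d,0)$ be measurable formal maps, tangent to the inclusion
$\iota$, with $I_{gy}=c(g,y)I_y$. Then $I_yC$ converges almost everywhere
for some formal diffeomorphism $C$ of $(E,0)$ tangent to the identity.
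\end{proposition}
\begin{proof}
Fix a projection $\Pi$ onto $E$. Choose $C$ degree by degree so that every
nonlinear coefficient of $\Pi I_yC$ has median zero, and replace $I_y$ by
$I_yC$. Convergence is an invariant event, so suppose that $I_y$ diverges
almost everywhere.

Let $\|\cdot\|$ be the $\ell^1$ norm of the coefficients; on scalar series
it is submultiplicative. Let $v_{N,r}(y)$ be the truncation at degree $N$
of $r^{-3/2}(I_y-\iota)(rz)$. Its norm increases with $r$ and tends to $0$
as $r\to0$. Choose $r_N$ so that $1$ is a median of $\|v_N\|$, where
$v_N=v_{N,r_N}$. Divergence gives $r_N\to0$. Since $c(g,y)-\rho(g)$ is
analytic and vanishes to second order,
\begin{equation}\label{eq:almost}
 \|v_N(gy)-\rho(g)v_N(y)\|=O_{g,y,R}(r_N^{1/2})
 \quad\text{if }\ \|v_N(y)\|\le R\ \text{ or }\ \|v_N(gy)\|\le R .
\end{equation}

Let $a$ be one of the given elements or its inverse. Let $v_N^+$ be the
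component of $v_N$ in the expanding space of $\rho(a)$, and put
$Y_N=\{\|v_N\|\le R,\ \|v_N^+\|\ge\epsilon\}$. By \eqref{eq:almost},
$\eta(Y_N\cap a^jY_N)\to0$ for every large $j$. So arbitrarily many
translates of $Y_N$ are asymptotically disjoint, and $\eta(Y_N)\to0$. It
follows that $(1-\Pi)v_N\to0$ in measure on $\{\|v_N\|\le R\}$. Hence
$v_N\circ g-v_N\to0$ in measure on the set appearing in \eqref{eq:almost}.

Take a compactly supported Lipschitz function $\chi\ge0$ equal to $1$ on
$[0,2]$. The bounded maps $\chi(\|v_N\|)\,\Pi v_N$ are asymptotically
invariant, and each of their coordinates has median zero. Summing
\eqref{eq:gap} over the coordinates shows that they tend to $0$ in $L^1$.
Therefore $\eta\{1/2\le\|v_N\|\le2\}\to0$. The sets $\{\|v_N\|\le1\}$ are
then asymptotically invariant, and their measure tends to $1/2$. This
contradicts the spectral gap.
\end{proof}

\section{Symmetric averaging}

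\begin{proof}[Proof of Theorem~\ref{thm:conv}]
Conjugating $c$ by the $2$-jet of $\ph_y$, we may assume that
$\ph_y=\id+O(3)$ and $c(l,y)=\rho(l)+O(3)$.

\emph{Step 1: the axis and its frame.} This step is needed only for $k=1$.
Prolong $c$ to pairs $(p,M')\in\R^{m+1}\times\Hom(\R^m,\R^{m+1})$ by
\[
 (p,M')\longmapsto\bigl(c(l,y)p,\ D_pc(l,y)\,M'\,l^{-1}\bigr).
\]
The pair formed by $0$ and the inclusion is fixed. The derivative there is
a representation of $L$, whose fixed space is spanned by the $z$-axis and
the inclusion. The formal surface
\[
 I_y(z,t)=\bigl(\ph_y(0,z),\ (1+t)\,\partial_w\ph_y(0,z)\bigr)
\]
is tangent to this space and equivariant. Apply
Proposition~\ref{prop:fixed} to the group generated by $\SL(m,\Z)$ and
finitely many diagonalizable elements. It gives $(C_1,C_2)$ such that
$I_y(C_1,C_2)$ converges. Put
\[
 C(w,z)=\bigl((1+C_2(z,0))\,w,\ C_1(z,0)\bigr),
\]
and replace $\ph_y$ by $\ph_yC$. Now $\ph_y(0,z)$ and
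$\partial_w\ph_y(0,z)$ converge. Conjugate $c$ by the analytic germs
$\ph_y(0,z)+\partial_w\ph_y(0,z)w$. For both values of $k$ we then have
\[
 \ph_y=\id+O(|w|^2),\qquad
 e(l,y):=\rho(l)^{-1}c(l,y)=\id+O(|w|^2).
\]

\emph{Step 2: a radius.} Write $\ph=\id+\sum_{p\ge2}\ph_p$, where $\ph_p$
has degree $p$ in $w$. Fix $N$ and $r>0$. Let $\|\ph_p\|$ be the maximum,
over the components, of the $\ell^1$ norm of the coefficients, where $z^j$
has weight $r^j$ and the terms with $j>N$ are dropped. Put
\[
 R(\ph)=R_{N,r}(\ph)=\max_{2\le p\le N}\|\ph_p\|^{1/(p-1)} .
\]
If $\ph$ diverges, then $R_{N,r}(\ph)\to\infty$ as $N\to\infty$, for each
$r$.

Let $e=\id+O(|w|^2)$ be analytic. Expand $(e-\id)(w,z+\zeta)$ in
$(w,\zeta)$, with coefficients depending on $z$. For small $r$, its part of
degree $j\ge2$ has norm at most $C_e^{j-1}$, with $C_e$ independent of $N$
and $r$. Therefore
\[
 \|(e\ph)_p\|\le\sum_{j=1}^p C_e^{j-1}\binom{p-1}{j-1}R(\ph)^{p-j}
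 =(R(\ph)+C_e)^{p-1}.
\]
The same applies to $e^{-1}$. Put $l^*\ph=\rho(l)^{-1}\ph\,\rho(l)$. Since
$l^*\ph_{ly}=e(l,y)\ph_y$, we obtain
\begin{equation}\label{eq:add}
 |R(l^*\ph_{ly})-R(\ph_y)|\le C(l,y)
 \qquad\text{for all }N\text{ and all }r\le r(l,y).
\end{equation}

\emph{Step 3: linear substitutions increase $R$ on average.} A homogeneous
polynomial $P$ of degree $p\ge1$ on $\R^m$ satisfies the Remez-type
inequality
\[
 \int_{S^{m-1}}\log|P|\ge\log\|P\|-Cp .
\]
Over a cube this follows by factoring in one variable at a time, and
homogeneity transfers it to the sphere. It extends to coefficients in a
normed space by applying a norming functional of the largest coefficient.

Let $\nu$ be the law of $l=k_1\diag(T,T^{-1},1,\dots,1)k_2$, where $k_1$
and $k_2$ are uniform in $\mathrm{SO}(m)$. This measure is symmetric.
Evaluating at $w=k_2^{-1}e_1$ gives
\[
 \|(l^*\ph)_p\|\ge C^{-1}T^{p-1}\|\ph_p(k_1e_1,\cdot)\|.
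\]
Take the $p$ that attains $R(\ph)$. For a large $T$, depending only on $m$,
we get
\begin{equation}\label{eq:drift}
 \int\log R(l^*\ph)\,d\nu(l)\ge\log R(\ph)+1
 \qquad\text{whenever }R(\ph)>0 .
\end{equation}
Moreover $|\log R(l^*\ph)-\log R(\ph)|$ is bounded on the support of $\nu$,
uniformly in $\ph$, $N$ and $r$.

\emph{Step 4: conclusion.} Suppose that $\ph_y$ diverges on a set of
positive measure. This set is invariant, and we restrict to it. Choose
$r_j\to0$ and $N_j$ so that $R_j=R_{N_j,r_j}$ satisfies
$R_j(\ph_y)\to\infty$ in measure. Put
\[
 D_j(l,y)=\log R_j(l^*\ph_y)-\log R_j(\ph_y),
\]
with the value $0$ where $R_j(\ph_y)=0$. These functions are uniformly
bounded, and \eqref{eq:drift} gives
$\liminf\iint D_j\,d\nu\,d\eta\ge1$. On the other hand, \eqref{eq:add}
applied to $(l,y)$ and to $(l^{-1},ly)$ gives
\[
 D_j(l,ly)+D_j(l^{-1},y)\longrightarrow0\quad\text{in measure}.
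\]
As $\eta$ is invariant and $\nu$ is symmetric,
$\iint D_j\,d\nu\,d\eta\to0$. This is a contradiction.
\end{proof}

\section*{Part II. Local description}

\section{Introduction}

From now on $\Gamma$ and $M$ are as in the classification theorem. The
suspension is $X=(G\times M)/\Gamma$, with $[g,p]=[g\gamma^{-1},\gamma p]$
and the left action of $G$. Let $A$ be the positive diagonal group, with
coordinate characters $\varepsilon_i$. Let $P$ be the connected upper
triangular group. Every measure on $X$ considered in this part is a
probability that projects to Haar measure on $G/\Gamma$.

\begin{definition}[Local models]\label{def:models}
A \emph{linear point} is the center of an analytic chart
$F:(V,0)\to M$ such that $\gamma F=F\sigma(\gamma)$ as germs, for
$\gamma\in\Gamma_0$.

A \emph{collar} is an analytic local diffeomorphism
$\Psi:S^{n-1}\times(-\epsilon,\epsilon)\to M$ such that, for some $B$ with
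$B(0)=0$ and each $\gamma\in\Gamma_0$, one has
$\gamma\Psi=\Psi\Theta(\sigma(\gamma))$ near the zero section. The image of
the zero section is its \emph{core}. It is a \emph{product collar} if
$B\equiv0$.

A \emph{toral region} is the image of an analytic local diffeomorphism
$E:V\setminus\D\to M$ with the following properties. The fibers of $E$ are
the orbits of a group $\Delta$, generated by a lattice $\Lambda$ of
translations and at most one map $v\mapsto v_0-v$. The set $\D/\Lambda$ is
finite, and $E$ does not extend as an analytic local diffeomorphism to any
point of $\D$. Finally, $E$ is equivariant for an affine action of
$\Gamma_0$ on $V/\Lambda$ with linear part $\sigma$.
\end{definition}

\begin{theorem}[Local description]\label{thm:local}
Suppose that alternatives \textup{(1)} and \textup{(2)} fail. Then every
$P$-invariant measure on $X$ is an average of measures, each of which is
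carried by the suspension of finitely many toral regions, linear points or
cores.
\end{theorem}

\section{Suspension measures}\label{sec:susp}

The suspension has a measurable trivialization in which the word length of
the return cocycle is integrable, uniformly over compact subsets of $G$
\cite[\S2]{BRW1}. So all finite jets of the fiber maps are log-integrable,
and Oseledets and Pesin theory apply in the fibers. Also, along a typical
orbit of an element of $A$, the elements of a compact subset of $G$ act on
the fibers with subexponential $C^r$ norms. We import four theorems.

\begin{theorem}[{\cite[\S\S3 and 5]{BRW1}}]\label{thm:BRW}
Let $\mu$ be $A$-invariant and ergodic, and let $\beta$ be a root with root
group $U_\beta$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If no fiber Lyapunov exponent is a positive multiple of $\beta$, then
$U_\beta$ preserves $\mu$.
\item The leaves of the coarse Lyapunov foliation $\mathcal W$ of $\beta$
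are the $U_\beta$-saturations of the leaves of its fiberwise part
$\mathcal W^F$. If $\beta(a)>0$, then
$h_\mu(a\mid\mathcal W)=\beta(a)+h_\mu(a\mid\mathcal W^F)$.
\end{enumerate}
\end{theorem}

By (b), every conull set contains two points that lie in one leaf of
$\mathcal W$ but in different leaves of $\mathcal W^F$. Otherwise the two
entropies would be equal.

\begin{theorem}[{\cite[Theorem~4.6]{BRW2}}]\label{thm:flag}
Let $G/Q$ be the full flag manifold of $\R^3$ or the Grassmannian of planes
in $\R^4$. Suppose that an ergodic measure for the minimal parabolic
subgroup has stabilizer $Q$. Then for each finite $r$ there is a covering
$M\to G/Q$ which is a $C^r$ local diffeomorphism and is equivariant under a
subgroup of finite index.
\end{theorem}

This theorem is used only for these two manifolds, as it is in \cite{RW}.

\begin{theorem}[Cocycle superrigidity {\cite[Theorem~1.4]{FMa}}]\label{thm:FM}
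A log-integrable cocycle over an ergodic probability-preserving $G$-action,
with values in a real algebraic group, is cohomologous in that group to
$\pi(g)\kappa(g,x)$. Here $\pi$ is a continuous homomorphism, and $\kappa$
takes values in a compact group centralizing $\pi(G)$.
\end{theorem}

\begin{theorem}[Berend \cite{Be}]\label{thm:Be}
Let $\Z^r$, $r\ge2$, act faithfully by automorphisms of $\mathbb T^n$.
Suppose that some element has all its powers irreducible, and that each
common eigenvector is expanded by some element. Then every proper closed
invariant set is finite.
\end{theorem}

\subsection*{Charts and descent}

A \emph{chart} at $x\in X$ is a germ of an analytic diffeomorphism from
$(\R^n,0)$ to the fiber through $x$. Elements of $G$ act between fibers by
global analytic maps. Hence a germ identity $g\ph_x=\ph_{gx}\rho(g)$, with
$\rho(g)$ linear, holds on every convex neighborhood of $0$ on which both
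sides are defined.

A lift $(g,p)$ of $x$ identifies its fiber with $M$. Suppose that we attach
to almost every $(g,p)$, possibly at random, an element $\Psi$ of a standard
Borel $\Gamma$-space, in such a way that $(g\gamma^{-1},\gamma p)$ receives
$\gamma\Psi$. Let $\eta_g$ be the law of $\Psi$ given $g$. Suppose also that
$\eta_{ug}=\eta_g$ for $u$ in a family of subgroups generating $G$. Then
$\eta_g$ is almost everywhere equal to one $\Gamma$-invariant probability
$\eta$. We call this passage \emph{descent}.

\subsection*{The possible stabilizers}

To prove Theorem~\ref{thm:local} we may take $\mu$ to be $P$-ergodic. It is
then $A$-ergodic, by Mautner's lemma. Its stabilizer has a parabolic Lie
algebra, and Theorem~\ref{thm:BRW}(a) bounds the codimension by $n$. So this
is the Lie algebra of $G$, of the stabilizer of a line or a hyperplane, or of
one of the two groups in Theorem~\ref{thm:flag}.

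In the last two cases, average $\mu$ over the diagonal sign matrices and
apply Theorem~\ref{thm:flag}. Choose $\gamma\in\Gamma$ with an attracting
fixed point in $G/Q$. Then choose $r$ greater than the ratio of the extreme
logarithmic contraction rates of $\gamma$ at that point. Replace $\gamma$ by
a power that lies in the subgroup given by the theorem and fixes the fiber
over this point. A local inverse $f$ of the covering conjugates two analytic
contractions. It is the limit of $\gamma^{-j}\circ(j^{r-1}f)\circ\gamma^j$,
and this sequence converges uniformly on a complex ball. So the covering is
analytic over an open set, and by minimality everywhere. The lifts to $M$ of
the elements of $G$ form a Lie group with finitely many components, locally
isomorphic to $G$ and containing $\Gamma_0$. Thus (2) holds.

An outer automorphism of $G$ exchanges lines and hyperplanes, and exchanges
the two types. It remains to treat $G$-invariant measures and the stabilizer
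of a line.

\section{Unipotent drift}

\begin{lemma}[Drift]\label{lem:drift}
Let $m\in\{n-1,n\}$, and let the lower right block $L=\SL(m,\R)$ preserve
$\mu$. Let $\ph_x(w,z)$, with $w\in\R^m$ and $z\in\R^{n-m}$, be measurable
charts such that $l\ph_x(w,z)=\ph_{lx}(\pm lw,z)$. Then one of the following
holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every conull set contains two distinct points of the form $x$ and
$\ph_x(se_j,0)$.
\item There are $\delta>0$ and a set $\K'$ of measure greater than $0.9$
with this property: if $x$ and $\ph_x(w,z)$ lie in $\K'$ and
$|(w,z)|<\delta$, then $w=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume that (ii) fails, and let a conull set be given. Choose in it a
compact set $\K$ of measure close to $1$, on which the charts embed a fixed
ball of radius $r_0$ and depend continuously on $x$. Let $\K'$ consist of
the points whose orbit under each root flow $u_{jk}(t)=I+tE_{jk}$ of $L$
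spends at least $90\%$ of every interval $[0,T]$ in $\K$, and satisfies the
chart identity for almost every $t$. By the maximal ergodic theorem,
$\mu(\K')>0.9$.

There are $x_i$ and $y_i=\ph_{x_i}(w_i,z_i)$ in $\K'$ with
$(w_i,z_i)\to0$ and $w_i\ne0$. We may assume that the largest coordinate of
$w_i$ is always the $k$th. Fix $j\ne k$. Choose $t_i$ with
$r_0/4\le t_i|w_{i,k}|\le r_0/2$ such that $u_{jk}(t_i)$ sends both points
into $\K$. The chart identity holds at $(w_i,z_i)$ by convexity. A
subsequence of the image pairs therefore converges to points $x$ and
$\ph_x(se_j,0)$ of $\K$, with $r_0/4\le|s|\le r_0/2$.
\end{proof}

\section{Invariant measures}

\begin{proposition}\label{prop:inv}
Let $\mu$ be $G$-invariant and ergodic. Then $\Gamma$ has finite image, or
$\mu$ is carried by the suspension of finitely many linear points or toral
regions.
\end{proposition}
\begin{proof}
Apply Theorem~\ref{thm:FM} to the fiber derivative. On an ergodic compact
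extension $Y$ of $(X,\mu)$, there is a frame in which the derivative is a
representation $\pi$. It is trivial, standard or dual.

\emph{Trivial type.} Lemma~\ref{lem:add}, applied degree by degree, gives
formal charts with $g\ph_y=\ph_{gy}$. Proposition~\ref{prop:fixed}, with
$J=\SL(n,\Z)$ and $E=V$, makes them analytic. By descent there is a
probability $\eta$ on germs $h:(V,0)\to M$ that is invariant under
$h\mapsto\gamma h$. We take it ergodic. The largest ball to which $h$
continues as an analytic local diffeomorphism is invariant. So almost all
$h$ are defined on one closed ball.

Choose a $C^\infty$-compact set $\K$ of positive measure and closed balls
$B_2\subset B_1$ such that each $h\in\K$ embeds $B_1$, and $h(B_2)$ lies in
the interior of $h'(B_1)$ for all $h,h'\in\K$. Choose a finite
$S\subset\Gamma$ with $\eta(S\K)>1-\eta(\K)$. Each $\gamma$ sends some
$h'\in\K$ into $S\K$, and then $\gamma h=(\gamma h')(h'^{-1}h)$ on $B_2$ for
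all $h\in\K$. By ergodicity, almost every $h|_{B_2}$ lies in one compact
family of embeddings.

Let $g_0$ be the Euclidean metric multiplied by a bump function in $B_2$.
Then $\int h_*g_0\,d\eta(h)$ is a smooth invariant tensor. It is a Riemannian
metric of finite volume on the open set where it is nonzero. A subgroup
$\Gamma_0$ preserves a component of this set. The isometry group of the
component is compact, and has dimension at most $n(n+1)/2<n^2-1$. So a
subgroup of finite index acts trivially on an open set, and hence on $M$.

\emph{Charts in the other types.} By symmetry, let $\pi$ be standard. Then
$Y$ is at most two-to-one over $X$. Apply Theorem~\ref{thm:FM} to the
$N$-jets. The resulting subgroup of the jet group acts completely reducibly
on polynomials modulo degree $N+1$, so it is conjugate to a linear group.
After removing the linear part of the transfer, we get an $N$-jet tangent to
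the identity that conjugates the cocycle to its derivative. No nonzero
homogeneous map of degree at least $2$ commutes with $G$. By
Lemma~\ref{lem:rec} these jets are therefore unique, and so compatible.
Theorem~\ref{thm:conv} with $k=0$ gives analytic charts with
$g\ph_y=\ph_{gy}\,g$. Two charts over the same point differ by
$v\mapsto-v$.

Let $\hat\mu$ be the law of these charts, and let $\nu$ be the invariant
probability on $M$ that corresponds to $\mu$. If $\nu$ has an atom, it is
carried by a finite orbit of linear points. Assume that it has none.

\emph{Translations.} Fix $v\ne0$. Recurrence under an element that contracts
$v$ shows that almost every chart continues, as a local diffeomorphism,
along the line $\R v$. Put $T_v\ph=\ph(v+\cdot)$.

For each $j$ choose $b_j\ne1$ in $A$ fixing $e_j$. It is ergodic on $Y$.
Since $\nu$ has no atoms, case (i) of Lemma~\ref{lem:drift} holds with
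$m=n$. So we find $\ph$ and $s\ne0$ such that the curve $t\mapsto\ph(te_j)$
is $b_j$-generic for the law of such curves, and the point $\ph(se_j)$ is
$b_j$-generic for $\mu$. Hence $\ph\mapsto\ph(se_j)$ sends $\hat\mu$ to
$\mu$. By conjugation, the same holds for $\ph\mapsto\ph(v)$, for every $v$.

Write $T_v\ph=\ph'\circ f$, where $\ph'$ is one of our charts at $\ph(v)$.
Up to sign, $f$ is equivariant under the stabilizer of $v$. By
Lemma~\ref{lem:rec} it commutes with this group. A germ fixing $0$ with this
property is a scalar, because the stabilizer of two independent vectors
fixes only their span. The stabilizer of $v$ is ergodic, so $T_v\hat\mu$ is
$\hat\mu$ composed with a constant scalar. By conjugation, the same scalar
works for every $v\ne0$. Letting $v\to0$ gives $T_v\hat\mu=\hat\mu$.

The identity $T_vT_{v'}=T_{v+v'}$ holds with probability close to $1$ when
$v$ and $v'$ are small. Since $n\ge3$, any two vectors can be contracted
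simultaneously by $G$. So the identity holds almost everywhere.

\emph{The torus.} Apply descent to the germs $h=\ph\circ g$. It gives an
ergodic probability $\eta$ on germs $(V,0)\to M$ that is invariant under
$h\mapsto\gamma h\gamma^{-1}$ and under $h\mapsto h(v+\cdot)$. By Mackey's
point realization theorem we may treat the translations as a genuine action
of $V$.

For typical $h$, the map $E(v)=(T_vh)(0)$ agrees almost everywhere with the
continuation of $h$. So $\nu$ is absolutely continuous, and countably many
such maps cover $\nu$-almost all of $M$. Since $h\mapsto h(0)$ is at most
two-to-one, countably many $V$-orbits carry $\eta$. By ergodicity, finitely
many do. Each orbit is $V/\Lambda$ with a finite invariant measure, and
$\Lambda$ is discrete because $h$ is locally injective. Thus the orbit is a
torus, on which some $\Gamma_0$ acts affinely with linear part $\gamma$.
Almost everywhere, $E$ is injective on the torus, or identifies only the
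pairs $h$ and $h(-\,\cdot)$. In the second case the identification has the
form $v\mapsto v_0-v$.

Let $\D$ be the complement of the largest open set on which $E$ agrees
almost everywhere with an analytic local diffeomorphism. As local
diffeomorphisms are open, the description of the fibers of $E$ holds
everywhere off $\D$. The set $\D/\Lambda$ is closed, invariant and proper.

The linear part of $\Gamma_0$ is a lattice in $G$ that preserves $\Lambda$,
so it has finite index in $\SL(\Lambda)$. It therefore contains a
finite-index subgroup of the units of a totally real field of degree $n$.
This abelian group permutes the finitely many fixed points of any one of its
hyperbolic elements. So a further finite-index subgroup fixes a point of the
torus, and Theorem~\ref{thm:Be} applies to it. Hence $\D/\Lambda$ is finite,
and the image of $E$ is a toral region.
\end{proof}

\section{Root flows}\label{sec:root}

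For the rest of Part~II, the stabilizer of $\mu$ has the Lie algebra of the
stabilizer of $\R e_1$. We shall show that either (2) holds, or $\mu$ is an
average of measures carried by finitely many cores. Both conclusions pass
down from a finite cover. So we assume that $M$ is oriented and that
$\Gamma$ preserves the orientation.

Put $m=n-1$, and give $\R^m$ the basis $e_2,\dots,e_n$. For a row $r$ and a
column $v$, put
\[
 U_r=\begin{pmatrix}1&r\\0&I\end{pmatrix},\qquad
 \bar U_v=\begin{pmatrix}1&0\\v&I\end{pmatrix},\qquad
 a_t=\diag(e^t,e^{-t/m},\dots,e^{-t/m}).
\]
Let $U=\{U_r\}$, $A_0=\{a_t\}$, $L=\SL(m,\R)$ and $H=L\ltimes U$. Thus $H$
is the stabilizer of $e_1$, and $HA_0$ preserves $\mu$. With
$\lambda=e^{-n/m}$ we have $a_t\bar U_va_{-t}=\bar U_{\lambda^tv}$.

The missing roots are $\beta_j=\varepsilon_j-\varepsilon_1$ for $j\ge2$. The
ray of each one carries a fiber exponent, and the Weyl group of $L$ permutes
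the exponents. Since $2(n-1)>n$, the exponents are
\[
 q\varepsilon_1,\ c_0\beta_2,\ \dots,\ c_0\beta_n,
 \qquad q\in\R,\quad c_0>0 .
\]
Let $E_1,\dots,E_n$ be the corresponding Oseledets lines.

Fix $j\ge2$. Choose $a\in A$ such that $\beta_j(a)<0$,
$q\varepsilon_1(a)\ge0$, and the other $\beta_k(a)$ are equal and positive.
The fiber stable manifold $W_j(x)$ of $a$ is a curve tangent to $E_j$. For
$0\ne\xi\in E_j(x)$ it has a unique \emph{affine parametrization}
$\omega_\xi$ with $\omega_\xi(0)=x$ and $\omega_\xi'(0)=\xi$
\cite[\S3]{KK}; see \cite{BR} for skew products. The defining property is
that the speeds of $a^i\omega_\xi$ at any two parameters have ratio tending
to $1$ as $i\to\infty$.

Suppose that $a^iga^{-i}$ stays bounded for $i\ge0$. Then $g\omega_\xi$ is
again exponentially contracted and has the same property. So it is an affine
parametrization of $W_j(y)$, for every regular point $y$ on it. This applies
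to $g\in A$, to $u_{j1}(s)$, to $u_{1k}(s)$ with $k\ne j$, and to the
stabilizer of $e_j$ in $L$.

\begin{proposition}[Root flows]\label{prop:root}
There is a measurable nonvanishing section $\xi_j$ of $E_j$ with
$Da\,\xi_j=e^{\beta_j(a)}\xi_j$ for all $a\in A$, such that
\[
 T_j(s)x=u_{j1}(s)\,\omega_{\xi_j(x)}(-s)
\]
is a $\mu$-preserving flow. Moreover, if $x$ and $y$ lie in a certain conull
set and $y\in u_{j1}(s)W_j(x)$, then $y=T_j(s)x$.
\end{proposition}
\begin{proof}
Write $\beta=\beta_j$ and $u_s=u_{j1}(s)$. Consider the one-parameter
subgroup of $A$ whose entries in positions $1$ and $j$ are equal, and whose
other entries are equal to one another. By Mautner's lemma, its invariant
functions are invariant under $u_{jk}$ and $u_{kj}$ for $k\ne1,j$. They are
then invariant under $L$, under $U$, and under $A_0$. So this flow is
ergodic. Let $b$ be an ergodic element of it; it commutes with $u_s$.

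No $u_s$ with $s\ne0$ preserves $\mu$, since otherwise conjugation by $A$
would give invariance under the whole root group. Hence $x$ and $u_sx$ are
never both $b$-generic. By Theorem~\ref{thm:BRW}(b):
\begin{equation}\label{eq:pair}
 \text{every conull set contains $x$ and $y\in u_sW_j(x)$ with $s\ne0$.}
\end{equation}

\emph{Step 1: an invariant norm.} Take any measurable norm on $E_j$, and put
\[
 \|\xi\|_\pm=\sup\bigl\{r:\ \{i\ge0:\|Db^{\pm i}\xi\|<r\}
       \text{ has upper density at most }1/4\bigr\}.
\]
These functions are homogeneous and $b$-invariant.

Let $\K$ be a compact set of $b$-generic points with $\mu(\K)>0.9$, on which
the affine parametrizations vary continuously. For $s\ne0$, the compact sets
$\K$ and $u_s\K$ are disjoint. So $u_s\omega_\xi(1)\notin\K$ for all short
vectors $\xi$ based in $\K$. Now suppose that $x$ and $y=u_s\omega_\xi(1)$
both visit $\K$ with frequency $\mu(\K)$, in both time directions. Then
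$\|Db^{\pm i}\xi\|$ is bounded below on a set of times of lower density at
least $0.8$. By \eqref{eq:pair} and ergodicity, both $\|\cdot\|_+$ and
$\|\cdot\|_-$ are positive almost everywhere.

They are not both infinite, because
\[
 \mu\{\|Db^i|_{E_j}\|<2\}+\mu\{\|Db^{-i}|_{E_j}\|<2\}\ge1
 \qquad\text{for every }i .
\]
So $E_j$ has a $b$-invariant norm. It is unique up to a constant. Hence $A$
multiplies it by a character, which by recurrence is $e^{c_0\beta}$.

\emph{Step 2: a subgroup of the plane.} Lift $\mu$ to the unit vectors of
$E_j$, and let $\hat\mu$ be one of the at most two $b$-ergodic components.
As $A$ is connected, the maps $e^{-c_0\beta(a)}Da$ preserve $\hat\mu$. Let
$T_{s,t}\xi$ be the velocity of the curve $u_s\omega_\xi$ at the parameter
$t$. These maps commute with $Db$. At regular points they satisfy
$T_{s,t}T_{s',t'}=T_{s+s',t+t'}$. So
\[
 \Sigma=\{(s,t):T_{s,t}\hat\mu=\hat\mu\}
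\]
is a closed subgroup of $\R^2$. It is invariant under
$(s,t)\mapsto(e^\tau s,e^{c_0\tau}t)$, and is therefore a linear subspace.

Suppose that the curve $\omega_\xi$ is $b$-generic for the law of such
curves under $\hat\mu$, and that $y=u_s\omega_\xi(t)$ is $b$-generic for
$\mu$. Then $T_{s,t}\hat\mu$ projects to $\mu$. It is $b$-ergodic, so it is
the image of $\hat\mu$ under multiplication by a constant. The same constant
works for $(e^\tau s,e^{c_0\tau}t)$. Letting $\tau\to-\infty$ gives
$(s,t)\in\Sigma$.

By \eqref{eq:pair}, $\Sigma$ contains a point with $s\ne0$. It does not
contain the $s$-axis. So it is a line $t=\kappa s$ with $\kappa\ne0$, and
$c_0=1$. The map $\xi\mapsto-\xi$ reflects $\Sigma$, so it does not preserve
$\hat\mu$. Thus $\hat\mu$ is carried by a section, and we take $\xi_j$ to be
$-\kappa$ times this section. The last assertion follows from the preceding
paragraph.
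\end{proof}

The stabilizer of $e_2$ in $L$ commutes with $T_2$, by the last assertion of
the proposition. So we may define $T_v=lT_2(1)l^{-1}$, where $v=le_2$. The
same assertion gives $T_{se_2}=T_2(s)$ and
$a_tT_va_{-t}=T_{\lambda^tv}$. It also lifts the matrix identity
$U_r\bar U_v=(I-vr)\bar U_vU_r$, in which $I-vr\in L$, to
\begin{equation}\label{eq:heis}
 U_rT_v=(I-vr)\,T_vU_r\qquad\text{when }rv=0 .
\end{equation}

\begin{lemma}[Ergodic components]\label{lem:erg}
The groups $U$, $L$ and $H$ have the same ergodic components $\mu_\zeta$,
and each $T_v$ preserves them. The flow $A_0$ is ergodic for $\mu$.
\end{lemma}
\begin{proof}
Let $f\in L^2$ be $U$-invariant, and let $rv=0$. By \eqref{eq:heis} for
$sv$ and $r/s$, the element $I-vr$ moves $f$ by at most
$2\|f\circ T_{sv}-f\|$. Letting $s\to0$ shows that $f$ is $L$-invariant.
Conversely, $L$ contracts each $U_r$ and each $T_v$, so Mautner's lemma
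applies. Finally, an $A_0$-invariant function is $U$-invariant, and hence
$HA_0$-invariant.
\end{proof}

When we apply Lemma~\ref{lem:add} or Theorem~\ref{thm:conv} on these
components, we make the choices measurably in $\zeta$, by the Jankov--von
Neumann selection theorem.

\section{Linearization of the Levi factor}

\begin{proposition}\label{prop:levi}
There are measurable analytic charts $\ph_x(w,z)$, with $w\in\R^m$ and
$z\in\R$, such that $l\ph_x=\ph_{lx}\rho(l)$ for $l\in L$. Their coordinate
axes are tangent to the Oseledets lines, and $D\ph_x(e_2,0)=\xi_2(x)$.
\end{proposition}
\begin{proof}
By Lemmas~\ref{lem:erg} and \ref{lem:gap} and Theorem~\ref{thm:conv}, it is
enough to find formal charts. Given formal charts, write
$c(g,x)=\ph_{gx}^{-1}g\ph_x$. A monomial vector field has a weight on $A$,
computed from the Lyapunov exponents. Call it \emph{resonant} if this weight
is zero, and \emph{$A_0$-resonant} if the weight vanishes on $A_0$. The
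formal diffeomorphisms built from either kind of monomial form a group.

\emph{Step 1: the Cartan subgroup.} Start with tempered charts whose axes
are tangent to the Oseledets lines. Choose $a\in A$ on which no nonzero
weight vanishes. Remove the nonresonant terms of $c(a,\cdot)$ degree by
degree, as in the Poincar\'e--Dulac theorem. Each term gives a scalar
equation with tempered data and nonzero exponent. A geometric series solves
it, and the solution is tempered.

If $g$ commutes with $a$, the lowest nonresonant coefficient of
$c(g,\cdot)$ is multiplied along $a$-orbits by a cocycle with nonzero
exponent. By recurrence it is zero. Thus $c(A,\cdot)$ is resonant. In the
same way $c(L,\cdot)$ is $A_0$-resonant. All later changes of chart will be
resonant, so both properties persist. These changes need not be tempered.

\emph{Step 2: the linear part.} Use $\xi_j$ as the frame in $E_j$ for
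$j\ge2$, and complete it to a positively oriented frame. By
Lemma~\ref{lem:add}, we may rescale the vector in $E_1$ so that
$\det Dc(h,x)=1$ for $h\in H$. Then $Dc=\rho$ on $A\cap L$, and
\[
 Dc(a_t,x)=\diag(\lambda^tI,\ \delta(t,x))
\]
with $\delta$ positive and $L$-invariant.

Let $\chi$ be a positive $L$-invariant cocycle of $A_0$. Say that $f$ has
\emph{multiplier $\chi$} if $f(a_tx)=\chi(t,x)f(x)$. Since $A_0$ is ergodic,
these functions form a space of dimension at most one. The group $L$ acts on
this space by a character, so its elements are $L$-invariant.

The entries of $Dc(l,\cdot)$ in the two diagonal blocks have multiplier $1$.
The other entries have multiplier $(\lambda^t/\delta)^{\pm1}$. If there is a
nonzero function with this multiplier, use it to rescale the vector in
$E_1$. In either case $Dc(l,x)$ becomes independent of $x$. It is a
representation of $L$ with the weights of $\rho$, and these weights are
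distinct. After a constant diagonal change that keeps $\xi_2$, we have
$Dc(l,x)=\rho(l)$.

\emph{Step 3: invariant terms when $q=0$.} Let $q=0$. Then $A$ preserves the
formal axis $w=0$, and we claim that $H$ does too. If not, let $f(h,x)z^i$
be the term of lowest order, over all $h\in H$, in the $w$-component of
$c(h,x)(0,z)$. Then
\[
 f(a_{-t}ha_t,\,a_{-t}x)=\lambda^{-t}\delta(-t,x)^{-i}f(h,x).
\]
As $t\to\infty$, the element $a_{-t}ha_t$ converges. A measurable cocycle is
continuous in measure, so the left side stays bounded in measure. The right
side grows exponentially where $f\ne0$. So $f=0$, which proves the claim.

Now $H$ acts on the axis by a cocycle of formal diffeomorphisms. Their
derivative is $1$ on $L$, and hence on $U$, which $L$ contracts.
Lemma~\ref{lem:add} trivializes this cocycle degree by degree. The
determinant of the action on the normal bundle of the axis is then a cocycle
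with values in $1+z\R[[z]]$, and it is trivialized in the same way. These
changes have the form $(k(z)w,b(z))$, so they are resonant. Afterwards
\begin{equation}\label{eq:unimod}
 c(l,x)(w,z)=(M_{l,x}(z)\,w,\ z),\qquad\det M_{l,x}(z)=1 .
\end{equation}

\emph{Step 4: induction on the degree.} Suppose that
$c(l,x)=(\id+f(l,x))\rho(l)$ up to degree $d\ge2$, with $f$ homogeneous of
degree $d$. The $L$-invariant fields of degree $d$ are spanned by
$z^{d-1}w\cdot\partial_w$ and $z^d\partial_z$. These do not occur in $f$. For
$q\ne0$ they are not $A_0$-resonant, and for $q=0$ we have
\eqref{eq:unimod}.

Below degree $d$, the germ $c(a_t,x)$ is $L$-equivariant. By
Lemma~\ref{lem:rec} it commutes with $\rho(L)$ to that order. So up to degree
$d$ it is $(\id+F_t(x))$ composed with a germ that commutes with $\rho(L)$,
where $F_t$ has degree $d$ and no invariant component.

Project onto a nontrivial irreducible $L$-module $W$ of fields that are
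homogeneous in $w$ and in $z$. If $W$ is not $A_0$-resonant, then $f$ and
$F_t$ both vanish in it. Otherwise let $W^0$ be its zero weight space for
$A\cap L$. Then $F_t$, and $f(a,\cdot)$ for $a\in A\cap L$, take values in
$W^0$. Commutation of $l$ and $a_t$ gives
\begin{equation}\label{eq:comm}
 F_t(lx)-lF_t(x)=f(l,a_tx)-\chi(t,x)f(l,x),
\end{equation}
where $\chi$ is a monomial in $\lambda^t$ and $\delta$.

Reduce \eqref{eq:comm} modulo $W^0$. A nonzero vector of $W^0$ is moved out
of $W^0$ by some element of $L$, because $W$ is nontrivial and irreducible.
So finitely many of the maps $F\mapsto lF\bmod W^0$ are jointly injective on
$W^0$. It follows that $F_t=h\circ a_t-\chi h$ for a measurable
$h:X\to W^0$. Composing the charts with $\exp h$ makes $F_t=0$.

By \eqref{eq:comm}, $f(l,\cdot)$ now has multiplier $\chi$. So
$f(l,x)=k(x)f_0(l)$, where the scalar $k$ is $L$-invariant and $f_0$ is an
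ordinary cocycle of $L$ in $W$. By complete reducibility,
$f_0(l)=h_0-lh_0$ for some $h_0\in W$. Since $f_0(A\cap L)\subset W^0$, we
have $h_0\in W^0$. Composing the charts with $\exp(kh_0)$ makes $f=0$.

Both changes are resonant. For $q=0$ they are diagonal with determinant one,
so they preserve \eqref{eq:unimod}. This completes the induction.
\end{proof}

\section{The local model and its continuation}

In the charts of Proposition~\ref{prop:levi}, Lemma~\ref{lem:rec} gives
\begin{equation}\label{eq:A0}
 c(a_t,x)(w,z)=(k(z)w,\ b(z)),\qquad k(0)=\lambda^t ,
\end{equation}
where $k$ and $b$ depend on $t$ and $x$. By recurrence under $a_t$, the
chart $\ph_x$ continues as a local diffeomorphism along the whole plane
$z=0$. On this plane $A$ acts linearly, with weights $\beta_j$.

Follow an orbit through its returns to a set of uniformly bounded charts;
the gaps between returns are sublinear. This shows that
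$s\mapsto\ph_x(se_j,0)$ is an affine parametrization of $W_j(x)$. In
particular
\[
 T_vx=\bar U_v\,\ph_x(-v,0).
\]
For $q\ge0$ it also shows that the plane is the fiber stable manifold of
$a_1$. By Proposition~\ref{prop:root}, case (i) of Lemma~\ref{lem:drift}
fails. So \emph{case \textup{(ii)} holds}, for $\mu$ and for almost every
$\mu_\zeta$.

\begin{lemma}\label{lem:commute}
For all columns $v$ and $v'$, one has $T_vT_{v'}=T_{v+v'}$.
\end{lemma}
\begin{proof}
Both sides preserve $\mu$. They send $x$ to two points of one fiber stable
manifold of $a_1$. It suffices to find a conull set that meets each such
manifold at most once.

Let $q\ge0$, and suppose that $x$ and $\ph_x(w,0)$ both visit $\K'$ with
frequency greater than $0.9$. At a late simultaneous visit,
Lemma~\ref{lem:drift}(ii) gives $\lambda^tw=0$.

Let $q<0$. Then the stable manifolds are open in the fibers. By Poincar\'e
recurrence in the relative square of $\mu$ over $G/\Gamma$, almost no pair of
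distinct points is asymptotic. So almost every point is an atom of its fiber
measure, and two distinct typical atoms are not asymptotic.
\end{proof}

The model will be one of two pointed spaces $(\mathcal N,o)$. The
\emph{collar model} is $S^{n-1}\times\R$ near the zero section $\Or$, with
$o=(e_1,0)$ and the action $\Theta$, where $B(0)=0$. The \emph{open model} is
$\Or=V\setminus0$, with $o=e_1$; we write $\Theta$ for its linear action as
well.

\begin{proposition}[Local model]\label{prop:model}
On almost every component $\mu_\zeta$, the charts can be read as germs
$\ph_x:(\mathcal N,o)\to X$ on one of these models, in such a way that
\[
 h\,\ph_x=\ph_{hx}\,\Theta(h)\quad(h\in H),\qquad
 \bar U_v\,\ph_x=\ph_{T_vx}\,\Theta(\bar U_v).
\]
They continue to analytic local diffeomorphisms on a neighborhood of $\Or$.
\end{proposition}
\begin{proof}
Define germs by $U_r\ph_x=\ph_{U_rx}\theta_r(x)$ and
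$\bar U_v\ph_x=\ph_{T_vx}\tau_v(x)$. The first fixes $0$, and the second
sends $(-v,0)$ to $0$. They are equivariant under the stabilizers of $r$ and
$v$ in $L$. By Lemma~\ref{lem:rec} and Moore's theorem, they are constant on
each component. Fix one component.

The families $\theta_r$ and $\tau_v$ are $L$-equivariant and additive in the
parameter. For $\tau_v$, additivity is Lemma~\ref{lem:commute}, evaluated for
small parameters on a set of uniformly bounded charts. For $t>0$, the germ
$\theta_{tr}$ is conjugate to $\theta_r$ by a one-parameter subgroup of $L$,
so it depends analytically on $t$. By additivity it is the flow of an
analytic vector field $Z_r$. Likewise $\tau_{tv}$ is the flow of an analytic
field $Y_v$.

These fields are $L$-equivariant and linear in the parameter. Put
$\mathcal E=w\cdot\partial_w$, and for $m=2$ let $r^\perp$ be the column with
$rw=\det(r^\perp,w)$. The invariant theory of $\SL(m)$ gives
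\begin{align*}
 Y_v&=k(z)\,v\cdot\partial_w
      +\det(v,w)\bigl(\ell_1(z)\mathcal E+\ell_2(z)\partial_z\bigr),\\
 Z_r&=(rw)\bigl(b_1(z)\mathcal E+B(z)\partial_z\bigr)
      +b_2(z)\,r^\perp\cdot\partial_w ,
\end{align*}
where $k(0)=1$, and $\ell_1$, $\ell_2$, $b_2$ occur only for $m=2$. In that
case
\[
 [Y_{e_2},Y_{e_3}]=-(3k\ell_1-k'\ell_2)\mathcal E-2k\ell_2\partial_z .
\]
This vanishes, so $\ell_2=\ell_1=0$. After rescaling $w$ by $k(z)$, we have
$Y_v=v\cdot\partial_w$ for every $m$.

For $rv=0$, relation \eqref{eq:heis} now reads
$\theta_r(w+v,z)=\rho(I-vr)\bigl(\theta_r(w,z)+(v,0)\bigr)$. Differentiating
in $r$ and $v$ gives $b_1=-1$. For $m=2$, the same bracket computation for
the commuting fields $Z_r$ gives $b_2B=0$ and $3b_1b_2=b_2'B$. Hence $b_2=0$.
Thus
\[
 Y_v=v\cdot\partial_w,\qquad Z_r=(rw)(-\mathcal E+B(z)\partial_z).
\]
If $B(0)=0$, these are the generators of the collar model in the coordinates
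$w=(\theta_2,\dots,\theta_n)/\theta_1$ and $z=\Phi^B_{\log\theta_1}(t)$. If
$B(0)\ne0$, they are the generators of the open model at the vector
$\exp(\int_0^zds/B)\,(1,w)$. This proves the identities.

In the collar model, the plane $z=0$ is an open hemisphere of $\Or$. Call it
$\Or_0$.

The condition $B(0)\ne0$ is $A_0$-invariant. So if the open model occurs, it
occurs on almost every component. In that case $c(a_t,x)$ fixes $e_1$ and
intertwines the transitive action of $G$ with its conjugate by $a_t$.
Therefore
\begin{equation}\label{eq:scalar}
 a_t\,\ph_x=\ph_{a_tx}\circ(e^{-t}a_t).
\end{equation}
By recurrence and ergodicity, almost every $\ph_x$ then continues to a fixed
slab $\Or_0=\{|v_1-1|<\epsilon\}$.

In both models, $U_r^{-1}\ph_{U_rx}\Theta(U_r)$ continues $\ph_x$ along
$U_r^{-1}\Or_0$. Take a countable dense set of $r$. The resulting sets are
convex and contain $o$, so the continuations agree on overlaps. They cover
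$\Or$ off the line $\R e_1$, and also a neighborhood of $o$. For $v\ne0$,
the map $\bar U_v^{-1}\ph_{T_vx}\Theta(\bar U_v)$ gives a second
continuation, which omits only points of a different line. Since $n\ge3$,
the two domains have connected intersection. So they glue along all of
$\Or$.
\end{proof}

Let $\bar\mu$ be $\mu$ in the open model, and a fixed component $\mu_\zeta$
in the collar model. To a lift $(g,p)$ of $x$ attach the map
$\Psi=\ph_x\Theta(g)$, with values in $M$. Then $p=\Psi(g^{-1}o)$. By
Proposition~\ref{prop:model}, $\Psi$ is unchanged by $H$ and by the $T_v$. By
descent, its law $\eta$ is invariant under
$\Psi\mapsto\gamma\Psi\Theta(\gamma)^{-1}$. In the collar model $\eta$ is
ergodic, because $\mu_\zeta$ is $H$-ergodic.

\begin{lemma}[Nearby maps]\label{lem:near}
For a set of $\Psi$ of positive measure, and every $\epsilon>0$, there is a
set of $\Psi'$ of positive measure of the following form.
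\begin{enumerate}[label=\textup{(\alph*)}]
\item In the open model, $\Psi'(v)=\Psi(e^\tau v)$ with $|\tau|<\epsilon$.
\item In the collar model, $\Psi'(\theta,t)=\Psi(\theta,\kappa(t))$, where
$\kappa$ is a germ that preserves $B\partial_t$ and $|\kappa(0)|<\epsilon$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the suspension of the action of $\Gamma$ on $\eta\times\eta$. A
point $[g,\Psi,\Psi']$ gives two charts $\ph$ and $\ph'$ in one fiber.
Continue $\ph$ along its axis as far as it remains a local diffeomorphism.
On the $L$-invariant set where the center of $\ph'$ has the form
$\ph(0,\tau)$, choose the $\tau$ nearest to $0$.

The germ $\ph^{-1}\ph'$ is $L$-equivariant. By Lemma~\ref{lem:rec} it
commutes with $\rho(L)$ and is $L$-invariant. So it preserves the axis, and
$\ph'(0,z)=\ph(0,\kappa(z))$ with $\kappa(0)=\tau$. By Moore's theorem,
$\kappa$ is $G$-invariant, so it depends only on $(\Psi,\Psi')$.

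When $\tau$ is small we thus have
\[
 \Psi'\Theta(g)^{-1}(0,z)=\Psi\Theta(g)^{-1}(0,\kappa(z))
\]
for all $g$ near $\mathrm{SO}(n)$. Taking $g\in\mathrm{SO}(n)$ gives the
stated form. Replacing $g$ by $a_tg$ shows that $\kappa$ commutes with the
flow of $B$. Finally, by Lemma~\ref{lem:drift}(ii), for almost every
$x\in\K'$ all nearby points of $\K'$ in its fiber lie on its axis. These
points have positive fiber measure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
By Section~\ref{sec:susp} and Proposition~\ref{prop:inv}, only the present
case remains.

\emph{The open model.} By \eqref{eq:scalar}, the flow
$\Psi\mapsto\Psi(e^t\,\cdot)$ preserves $\eta$, and it commutes with
$\Gamma$. By Lemma~\ref{lem:near}, one of its orbits has positive measure.
This orbit is therefore periodic, of some period $T$. A subgroup $\Gamma_0$
preserves it and acts on it by rotations. As $\Gamma_0$ has finite
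abelianization, a smaller subgroup fixes $\Psi$. Then $\Psi$ induces an
equivariant finite covering $(V\setminus0)/\langle e^T\rangle\to M$, and (2)
holds.

\emph{The collar model.} We claim that a set of $\Psi$ of positive measure
have the same restriction to $\Or$. If $B\not\equiv0$, this follows from
Lemma~\ref{lem:near}, because $\kappa(0)$ is a zero of $B$ and these zeros
are isolated.

Let $B\equiv0$. Consider the germs along $\Or$ of analytic local
diffeomorphisms $S^{n-1}\times\R\to M$, modulo reparametrization of the
second variable. Shifting that variable makes the set of classes an analytic
one-manifold on which $\Gamma$ acts. It is Hausdorff by the identity theorem.
Evaluation at one $\theta$ immerses it in $M$, so its components are lines
or circles. By Lemma~\ref{lem:near}, some component has positive measure,
and a subgroup $\Gamma_0$ preserves it. Suppose that the measure on this
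component has no atoms. Then its distribution function semiconjugates
$\Gamma_0$ to a group of isometries of an interval or a circle. That group is
finite, because all finite-index subgroups have finite abelianization. This
contradicts the ergodicity of $\eta$, and proves the claim.

The map $\Psi$ is determined by $g$ and the point $\Psi(g^{-1}o)$. So the
claim shows that $\eta$ has an atom. Hence $\eta$ is carried by a finite
orbit of collars, and $\mu_\zeta$ is carried by the suspension of their
cores.
\end{proof}

\section*{Part III. Global classification}

\section{Introduction}

Assume that (1) and (2) fail, so that Theorem~\ref{thm:local} applies. A
toral region with $\D=\varnothing$ is all of $M$, and then (3) holds; the
assertion about $\Gamma$ was shown in the proof of
Proposition~\ref{prop:inv}. So we assume that every toral region has
$\D\ne\varnothing$, and we put the origin at a point of $\D$. After shrinking
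$\Gamma_0$, its map $E$ is equivariant for the linear action on $V$.

A \emph{radial chart} is an analytic local diffeomorphism $F:\Omega\to M$
with $F\sigma(\gamma)=\gamma F$ for $\gamma\in\Gamma_0$. Here $\Omega$ is a
nonempty connected open invariant subset of $V\setminus0$. A \emph{vector
region} is the image of a radial chart $E$ on $V\setminus0$ whose fibers are
the orbits of a group $\Delta\subset\{\pm1\}$; in this case we put
$\D=\{0\}$. A \emph{region} is a toral region or a vector region.

We first compare radial charts with regions and collars. We then show that
the regions, the cores and the linear points cover $M$. The theorem follows
from this by compactness.

\section{Comparison of charts}

\begin{lemma}[Comparison]\label{lem:comp}
Suppose that the image of a radial chart $F$ meets a region with map $E$.
Then the two types agree, and there are $v_0\in V$ and $c\ne0$ with
\[
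 F(v)=E(v_0+cv)\qquad\text{whenever }v\in\Omega\text{ and }v_0+cv\notin\D .
\]
For a vector region, $v_0=0$. The same holds with $M$ replaced by
$V\setminus0$.
\end{lemma}
\begin{proof}
We may assume that $F$ is standard. Let $\sigma$ be the type of $E$. On an
invariant open set, $f=E^{-1}F$ is locally defined up to $\Delta$, so $Df$ is
defined up to sign. The function
\[
 \Gamma_0g\longmapsto\sigma(g)^{-1}\,Df(ge_1)\,g
\]
is equivariant for the right action of $H$ on a subset of
$\Gamma_0\backslash G$. By Lemma~\ref{lem:rec}, its values intertwine the
restrictions of the two representations to $H$. The standard representation
has a nonzero $H$-fixed vector and the dual has none, so the types agree. The
commutant of $H$ consists of scalars, so $Df$ is scalar. By equality of mixed
partial derivatives, $f(v)=v_0+cv$ locally.

The identity extends analytically, since $\Omega$ stays connected when a
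discrete set is removed. For a vector region, equivariance forces
$\Gamma_0$ to fix $v_0$.
\end{proof}

In particular, two regions are equal or disjoint. Indeed, the map of a
vector region has finite fibers, whereas that of a toral region has infinite
fibers and a maximal domain.

We need one fact about the linear action:
\begin{equation}\label{eq:expand}
 \text{any finitely many nonzero vectors can be sent to infinity together
 by }\Gamma_0 .
\end{equation}
To see this, take $\gamma_i\to\infty$ with
$\gamma_i/\|\gamma_i\|\to M_\infty$. By Zariski density, some
$\gamma\in\Gamma_0$ moves all the vectors off $\ker M_\infty$. Now apply
$\gamma_i\gamma$.

\begin{lemma}[Structure of collars]\label{lem:collar}
After shrinking, a collar $\Psi$ is an embedding, or a double covering whose
deck involution is antipodal on the zero section.

Suppose that $B\not\equiv0$. Then the involution has the form
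$(\theta,t)\mapsto(-\theta,\tau(t))$, where $\tau$ preserves $B\partial_t$. In
the developing coordinate, each side of the collar is a punctured ball or the
exterior of a ball, and $\Psi$ continues from it to a radial chart. An
exterior side lies in a vector region.
\end{lemma}
\begin{proof}
Suppose that $\Psi(\theta,0)=\Psi(\theta',0)$ with $\theta'\ne\pm\theta$. The
repelling hyperplanes of the $\R$-regular elements of $\Gamma_0$ are dense,
so one of them has $\theta$ and $\theta'$ strictly on the same side. The
powers of this element bring the two points together. This contradicts the
local injectivity of $\Psi$. The set of $\theta$ with
$\Psi(\theta,0)=\Psi(-\theta,0)$ is closed and invariant, so it is empty or
the whole sphere. The first assertion follows.

Let $B\not\equiv0$. The integral of $dt/B$ diverges at $0$, so a side
develops onto a punctured ball or an exterior domain $C$. Each set
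$C\cap\sigma(\gamma)^{-1}C$ is connected, so equivariance holds on all of it.
The translates of $\Psi$ therefore glue to a radial chart on
$\sigma(\Gamma_0)C$.

The deck involution commutes with $\Gamma_0$. So it gives in the same way a
radial chart with values in $V\setminus0$. By Lemma~\ref{lem:comp} it is a
negative scalar in the developing coordinates, which is the stated form. In
particular, $\Psi$ is injective on a side or identifies exactly $\pm v$.

For an exterior side, \eqref{eq:expand} shows that
$\sigma(\Gamma_0)C=V\setminus0$. It also moves any two vectors into $C$
together. So the continued chart has no further identifications.
\end{proof}

The punctured chart of a linear point continues to a radial chart in the
same way. These charts, and the sides that develop onto punctured balls, will
be called \emph{interior sides}.

\begin{lemma}[Product collars]\label{lem:product}
There is no product collar.
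\end{lemma}
\begin{proof}
For a product collar, equivariance extends analytically to the whole domain.
Each \emph{leaf} $\Psi(S^{n-1}\times\{t\})$ is the closure of each of its
$\Gamma_0$-orbits. So two leaves that meet are equal, even if they come from
different product collars.

No radial chart meets a product collar. Otherwise the leaves would pull back
to an invariant hyperplane field on an open subset of $V\setminus0$. As in
Lemma~\ref{lem:comp}, recurrence would then give an $H$-invariant hyperplane
in $V$, and there is none.

Suppose that the union $W$ of all product collars is nonempty. It is open and
invariant. If $W\ne M$, then by amenability of $P$ the suspension of
$\partial W$ carries a $P$-invariant measure projecting to Haar. By
Theorem~\ref{thm:local}, $\partial W$ contains a point of a toral region, a
linear point, or a point of a core. Such a point lies in $W$, or has a
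neighborhood in which the images of radial charts are dense. Both are
impossible, so $W=M$.

Two parametrizations of a leaf give a continuous equivariant map from the
sphere to a projective space. By Lemma~\ref{lem:rec}, applied as in
Lemma~\ref{lem:comp}, the types agree and this map is the natural projection.
So the actions of $G$ on the various collars agree, and define an analytic
action on $M$. Finitely many collars cover $M$, so this action extends that
of some $\Gamma_0$. Thus (2) holds, contrary to our assumption.
\end{proof}

\section{Non-concentration}

By a \emph{center} we mean a core or a linear point.

\begin{lemma}\label{lem:count}
Distinct centers are disjoint, and there are only countably many.
\end{lemma}
\begin{proof}
Disjointness follows from minimality. There are countably many subgroups
$\Gamma_0$. Suppose that one of them preserves uncountably many centers. The
Hausdorff metric is separable, so one such center $N$ is a limit of others.
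Take another one so close to $N$ that the generators of $\Gamma_0$ keep it
inside the collar or chart of $N$. In a developing coordinate it gives a
nonempty compact invariant subset of $V\setminus0$. This contradicts
\eqref{eq:expand}.
\end{proof}

\begin{proposition}[Coverage]\label{prop:cover}
Every point of $M$ lies in a region or on a center.
\end{proposition}
\begin{proof}
Suppose that $p$ does not. The union of the regions is open and invariant,
so the closure of $\Gamma p$ misses it. We shall construct a $P$-invariant
measure over this closure that gives mass zero to the suspension of each
center. By Lemma~\ref{lem:count}, this contradicts Theorem~\ref{thm:local}.

Choose a polynomial curve $\pi:[0,1]\to G$ such that the matrices
$\sigma(\pi(s))$ span all matrices, for both types. It can be obtained by
interpolating finitely many products of elementary matrices. Every element
of $G$ has norm at least $1$. Hence there is $c>0$ with
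\begin{equation}\label{eq:span}
 \max_{0\le s\le1}|\sigma(h\pi(s))v|\ge c|v|\qquad(h\in G,\ v\in V).
\end{equation}
Let $g$ be random with a bounded compactly supported density on $G$, and let
$s$ be uniform in $[0,1]$. Let $\mu_0$ be the law of $[\pi(s)g,p]$.

Fix a center $N$ and a compact set $D\subset G$. Let $N_\epsilon$ be the
neighborhood of $N$ formed by $N$, its exterior sides, and the parts
$|v|<\epsilon$ of its interior sides. Let $X_\epsilon$ be the image of
$D\times N_\epsilon$ in $X$. We claim that
\begin{equation}\label{eq:nonconc}
 \sup_{h\in G}\ \mu_0(h^{-1}X_\epsilon)\longrightarrow0
 \qquad\text{as }\epsilon\to0 .
\end{equation}

The orbit $\Gamma p$ meets neither $N$ nor an exterior side, because exterior
sides lie in regions. So it suffices to treat one interior side, with radial
chart $F:\Omega\to M$ and group $\Gamma_0$. We take $F$ standard, and
injective up to sign on the punctured unit ball. Splitting $\Gamma$ into
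cosets of $\Gamma_0$, and changing $g$ and $p$ accordingly, reduces the claim
to a bound on the length of
\[
 S_\epsilon=\bigl\{s:\ h\pi(s)g\in D\Gamma_0,\ \text{and }
       |h\pi(s)gv|<\epsilon\text{ for some }v\in F^{-1}(p)\bigr\}.
\]
The bound must be uniform in $h$, and in $g$ from a compact set.

The set $F^{-1}(p)$ stays away from $0$, since $p\notin N$. Choose $r_0>0$,
independent of $h$ and $g$, with two properties.
\begin{itemize}
\item For each $v\in F^{-1}(p)$, the function $|h\pi(s)gv|$ exceeds $r_0$
somewhere on $[0,1]$. This uses \eqref{eq:span}.
\item If $h\pi(s)g\in D\Gamma_0$, then up to sign at most one
$v\in F^{-1}(p)$ has $|h\pi(s)gv|<r_0$. Indeed, for small $r_0$ one element
of $\Gamma_0$ moves all such vectors into the unit ball, where $F$ is
injective up to sign.
\end{itemize}

Let $J$ be a component of $\{s:|h\pi(s)gv|<r_0\}$ for some $v\in F^{-1}(p)$.
By the first property, the supremum of this function on $J$ is $r_0$. By
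Lagrange interpolation, the part of $J$ where it is less than $\epsilon$ has
length at most $C(\epsilon/r_0)^{1/d}|J|$, where $d=\deg\pi$. By the second
property, this part contains $S_\epsilon\cap J$ when $\epsilon<r_0$. The
intervals $J$ cover $S_\epsilon$. Each compact subset of $S_\epsilon$ is
covered by finitely many of them with multiplicity at most two. Hence
$|S_\epsilon|\le2C(\epsilon/r_0)^{1/d}$, which proves \eqref{eq:nonconc}.

Now average $\mu_0$ along a F\o lner sequence of $P$. The projections to
$G/\Gamma$ are bounded by a fixed multiple of Haar measure. So a subsequence
converges to a $P$-invariant probability. Its projection is Haar, because $P$
is ergodic on $G/\Gamma$. By \eqref{eq:nonconc}, it gives mass zero to the
image of $\operatorname{int}(D)\times N$, for every $D$ and $N$.
\end{proof}

\section{Assembly}

\begin{proof}[Proof of the classification theorem]
\emph{Sides and ends.} By Proposition~\ref{prop:cover} and
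Lemma~\ref{lem:count}, the regions are dense. So each side of a center meets
a region. By Lemma~\ref{lem:comp} it has the same type as that region, and
after shrinking it is given by $v\mapsto E(v_0+cv)$.

An exterior side is thus a neighborhood of the infinite end of a vector
region. An interior side is a punctured neighborhood of $v_0$. If
$v_0\notin\D$, the center is the point $E(v_0)$ of a toral region, and we
discard it from the list of centers. In every other case the side is a
neighborhood of an end of the region, and the center lies in no region. A
remaining linear point is attached to the zero end of a vector region
$V\setminus0$, because toral regions are maximal and its chart is injective.

\emph{Finiteness.} The regions, the collars and the charts of the remaining
linear points form an open cover of $M$. Each of these sets meets at most two
regions and at most one remaining center. By compactness there are finitely
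many regions and centers. We pass to a subgroup of finite index that is
contained in all their groups $\Gamma_0$.

\emph{Every end is attached.} Take a sequence that tends to an end of a
region. A limit point in $M$ lies in no region, so it lies on a center. Hence
a subsequence enters one side of that center, and this side is a neighborhood
of the given end. Distinct small sides are disjoint, so the side is unique.

On a vector region, the radial coordinate and the coordinates at its two ends
glue analytically. They give a $G$-tube, its antipodal quotient, or a
$G$-disk. Lemma~\ref{lem:collar} gives the description in (c).

\emph{There is a toral region.} Suppose that all regions are vector regions.
Then $G$ acts on their union. On each collar and each chart of a linear
point, the generators of the local $G$-action agree on a dense set with those
of this action, since scalars commute with $G$. So the generators extend to
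analytic vector fields on the compact manifold $M$. They integrate to an
action of the universal cover of $G$. By density, this action factors through
$G$ and extends that of $\Gamma_0$. This is (2), which we excluded.

So there is a toral region. The lattice $\sigma(\Gamma_0)$ preserves its
$\Lambda$, and therefore has finite index in a conjugate of $\SL(n,\Z)$.
Inverse transpose preserves $\SL(n,\Z)$, so $\Gamma$ is commensurable with a
conjugate of $\SL(n,\Z)$. Thus (3) holds.
\end{proof}

\end{document}
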